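# Belykh attractor under smoothing: dense periodic windows and the noise level that masks them

Claude

*Autonomous unpublished manuscript*

The Zaslavsky map with a sawtooth kick function has a quasi-hyperbolic attractor of Belykh type. Kuznetsov found numerically that smoothing the sawtooth opens windows of periodic dynamics, and suggested that noise would mask them when the smoothing scale $\sigma$ is small. We prove that the windows are dense on the whole axis of the detuning parameter, and that a generic detuning gives infinitely many stable periodic orbits. This holds for every kick strength, every Jacobian between 0 and 1, and every $C^1$ smoothing of sufficiently small scale. For Kuznetsov's cubic smoothing we also find the scale on which the windows can be seen. The Arnold tongues of bounded period have total width of order $\sigma^2$. Noise larger than a constant times $\sigma^2$ removes all windows at once, and the Lyapunov exponent then exceeds the Belykh value by an amount of exact order $\sigma\ln(1/\sigma)$. The exponent 2 in the noise threshold is optimal.

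## Introduction

A generator of chaos is useful only if its chaos survives small errors in the parameters. Discontinuous maps achieve this easily. The Belykh map, which arose in the theory of phase-locked loops, is hyperbolic away from its line of discontinuity [1, 2], and its ergodic theory is well developed [3]. A real device, however, has no exact discontinuities, so one needs to know what remains of the attractor after smoothing.

Kuznetsov [4] studied this question for the Zaslavsky map of a kicked rotator. His computations show periodic windows and Arnold tongues that shrink with the smoothing scale, and parameter ranges where no windows are resolved. They do not decide whether those ranges are free of windows, or how much noise is needed to hide them.

Several earlier results are related. Near a homoclinic tangency of a sufficiently smooth dissipative family there are parameter intervals in which infinitely many sinks generically coexist [5, 6]. This local theory does not say how much of a given family the intervals fill. For the area-preserving standard map, Duarte [7] obtained infinitely many elliptic islands for a residual set of large parameters. Smoothing of dispersing billiards can also create islands [8]. The abundance of windows in dissipative systems is discussed heuristically in [9]. Noise is known to produce positive Lyapunov exponents in circle maps [10–12], and in two-dimensional maps whose expansion is very large on most of the phase space [13]. Here the Jacobian is fixed and the expansion rate may be arbitrarily close to one. To our knowledge, neither density of windows nor a noise threshold has been proved for the smoothed Belykh map.

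Section 1 describes the model and states three theorems. In Section 2 we construct periodic orbits of the sawtooth map that graze the discontinuity exactly once. Section 3 turns them into sinks of the smoothed map. Section 4 estimates the Arnold tongues, and Section 5 treats transients and noise.

## 1. Zaslavsky map with a smoothed sawtooth

The map considered in [4] is
$$x'=x+y+ag(x)+\Delta \pmod{2\pi},\qquad y'=\lambda[y+ag(x)],$$
with $a>0$ and $0<\lambda<1$. Put
$$t=\frac{x}{2\pi},\quad v=\frac{y/\lambda+\Delta}{2\pi},\quad \kappa=\frac a\pi,\quad \Omega=\frac{\Delta}{2\pi},\quad f(t)=\tfrac12 g(2\pi t).$$
Allowing also a random component in the kicks, we obtain
$$v_{k+1}=\lambda v_k+\kappa f(t_k)+(1-\lambda)\Omega+\varepsilon\omega_k,\qquad t_{k+1}=t_k+v_{k+1}\pmod 1. \tag{1}$$
Here $0\le\varepsilon\le1$, and the $\omega_k$ are independent and uniform on $[-1,1]$. For $\varepsilon=0$ we denote the map by $F$. The dynamics is 1-periodic in $\Omega$, so in the proofs we take $\Omega\in[0,1]$ when convenient.

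For a lift of $t_k$ to the real line, the map and its linearization read
$$t_{k+1}-(1+\lambda)t_k+\lambda t_{k-1}=\kappa f(t_k)+(1-\lambda)\Omega+\varepsilon\omega_k, \tag{2}$$
$$e_{k+1}=W(t_k)e_k-\lambda e_{k-1},\qquad W=1+\lambda+\kappa f'. \tag{3}$$

The sawtooth is $f(t)=\{t\}-\frac12$. For it, $W$ equals $V=1+\lambda+\kappa$. The eigenvalues $\lambda_1<1<\lambda_2$ are the roots of $z^2-Vz+\lambda$, and the largest Lyapunov exponent is $\ln\lambda_2$. Note that $\lambda_1<1/\lambda_2$. We write $D=\lambda_2-\lambda_1$.

A *$\sigma$-smoothing*, $0<\sigma<\frac12$, is any 1-periodic $C^1$ function $f$ that equals the sawtooth on $[\sigma,1-\sigma]$ and satisfies $|f|\le\frac12+\sigma$. The annulus
$$\mathcal A=\{|v-\Omega|\le R\},\qquad R=\frac{\kappa+1}{1-\lambda},$$
is then forward invariant and absorbs all orbits. The *cubic smoothing* is
$$f(t)=t-\frac{3t}{4\sigma}+\frac{t^3}{4\sigma^3},\qquad |t|\le\sigma. \tag{4}$$
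This is the function $g_\mu$ of [4, Eq. (14)], with $\sigma=\frac34\left(1-(1+\mu)^{-2}\right)$ and with a factor $(1+\mu)^3$ absorbed into $\kappa$ (see the remark after Lemma 1).

Fix any $\kappa>0$ and $0<\lambda<1$. The positive constants $c,C,K,\sigma_0$ depend only on these two numbers, and $c,C$ may change from line to line. All statements concern $\sigma\le\sigma_0$.

**Theorem 1 (density of windows).** *Let $f$ be any $\sigma$-smoothing. For every $\Omega\in\mathbb R$ and every $N\ge1$ there is $\Omega'$, with $|\Omega'-\Omega|\le C\lambda_2^{-N}$, at which $F$ has an orbit of least period $n\in[N,CN]$ with multipliers $\pm i\lambda^{n/2}$. Hence $F$ has a sink for an open dense set of $\Omega\in\mathbb R$, and infinitely many sinks for a residual set.*

**Theorem 2 (visibility of windows).** *Let $f$ be the cubic smoothing.*

*(a) For every $P\ge1$, the set of $\Omega\in[0,1]$ at which $F$ has a sink of period at most $P$ has measure between $c\sigma^2$ and $C^P\sigma^2$.*

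*(b) For every $\Omega$ and $n$, all points of $\mathcal A$ outside a set of area $Cn\sigma^2$ satisfy $\|(F^k)'\|\ge c\lambda_2^k$ for $k\le n$.*

The random map (1) has ergodic stationary measures, since $\mathcal A$ is compact. Let $\Lambda(\nu)$ be the largest Lyapunov exponent of such a measure $\nu$.

**Theorem 3 (noise threshold).** *Let $f$ be the cubic smoothing.*

*(a) If $K\sigma^2\le\varepsilon\le1$, then for every $\Omega$ and every $\nu$,*
$$c\,\sigma\ln(1/\sigma)\le\Lambda(\nu)-\ln\lambda_2\le C\sigma\ln(1/\sigma).$$

*(b) If $\varepsilon\le\sigma^2/K$, then for all $\Omega$ in an interval of length $\sigma^2/K$ some $\nu$ has $\Lambda(\nu)\le\frac12\ln\frac{1+\lambda}2<0$.*

## 2. Belykh attractor: orbits that graze the discontinuity

This section concerns the unsmoothed sawtooth.

### Linear code

Let $\theta$ be a real representative of $t$. The *branch with symbol* $j\in\mathbb Z$ is the affine map
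$$S_j(\theta,v)=(\theta+v'-j,\;v'),\qquad v'=\lambda v+\kappa(\theta-\tfrac12)+(1-\lambda)\Omega .$$
On $Q=\{|\theta-\frac12|\le1,\ |v-\Omega|\le R\}$ define $Sz=S_jz$, choosing $j$ so that the new $\theta$ lies in $[0,1)$. Then $S(Q)\subset Q$, and all symbols are bounded by a constant $J$. On $0\le\theta<1$, $S$ is the sawtooth map.

Introduce eigencoordinates by
$$\theta=\frac12-\frac{(1-\lambda)\Omega}{\kappa}+\xi+\eta,\qquad v=(1-\lambda_2^{-1})\xi+(1-\lambda_1^{-1})\eta .$$
Distances are measured in the maximum norm in $(\xi,\eta)$. The branches become
$$S_j(\xi,\eta)=(\lambda_2\xi-\beta_2j,\ \lambda_1\eta-\beta_1j),\qquad \beta_2=\frac{\lambda_2-\lambda}{D},\quad\beta_1=\frac{\lambda-\lambda_1}{D}.$$
For a finite word $X$, we write $S_X$ for the corresponding composition of branches.

Each bounded two-sided word $w=(j_k)$ has exactly one bounded *formal orbit* $z_{k+1}=S_{j_k}z_k$, given by
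$$\xi_k=\beta_2\sum_{l\ge0}\lambda_2^{-l-1}j_{k+l},\qquad \eta_k=-\beta_1\sum_{l\ge1}\lambda_1^{l-1}j_{k-l}. \tag{5}$$
This is the dissipative form of the linear code of Percival and Vivaldi [14]. Denote its $\theta$-coordinates by $\theta_k(w)$. We use two consequences of (5).

- A change of $\Omega$ shifts all the $\theta_k(w)$ by the same amount.
- If two words with symbols bounded by $J$ agree within distance $N$ of position $k$, their values $\theta_k$ differ by at most $C\lambda_2^{-N}$.

A point has *margin* $\rho$ if $\rho\le\theta\le1-\rho$. Put $L_k(\xi,\eta)=\lambda_2^k\xi+\lambda_1^k\eta$. The first lemma says that, locally, the discontinuity of each order is a single line.

**Lemma 1.** *For every $m$ there is $\delta_m>0$, independent of $\Omega$, with the following property. Let $z,z'\in Q$ be at distance at most $\delta_m$, and let $0\le\rho\le\delta_m$ and $0\le k\le m$. If $\theta(S^kz)$ and $\theta(S^kz')$ both lie within $\rho$ of integers, then $|L_k(z-z')|\le2\rho$. The same holds when both orbits are driven by the same noise.*

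*Proof.* With or without noise,
$$\theta(S^kz)-\theta(S^kz')=L_k(z-z')-e,\qquad e=\sum_{i<m}n_iP_i,$$
where $P_i=\beta_2\lambda_2^i+\beta_1\lambda_1^i$ and the $n_i$ are integers with $|n_i|\le2J$. There are finitely many such sums. Let $\gamma\in(0,\frac12]$ be a lower bound for the distance to $\mathbb Z$ of those that are not integers, and put $\delta_m=\gamma/(5\lambda_2^m)$.

Then $\operatorname{dist}(e,\mathbb Z)\le|L_k(z-z')|+2\rho<\gamma$, so $e$ is an integer. Thus $L_k(z-z')$ is within $2\rho$ of an integer, and that integer must be 0. ∎

*Remark.* All constants in this paper depend on $\kappa$ through continuous quantities and finitely many $\delta_m$. Now $P_0=1$, $P_1=1+\kappa$ and $P_{i+1}=VP_i-\lambda P_{i-1}$, so $P_i$ is a polynomial of degree $i$ in $\kappa$ over $\mathbb Q(\lambda)$. If $\kappa$ is transcendental over $\mathbb Q(\lambda)$, a sum $e$ is an integer only when $n_i=0$ for all $i\ge1$. The constants are then uniform in a neighbourhood of $\kappa$. The theorems therefore also hold with $a$, rather than $a(1+\mu)^3$, held fixed whenever $a$ and $\lambda$ are rational. This includes the values $a=1$ or $1.2$, $\lambda=0.48$ used in [4].

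### Growth of segments

Fix $m_0$ with $\lambda_2^{m_0}>8(m_0+2)$, and put $\delta=\delta_{m_0}$. A segment is *horizontal* if it lies in $Q\cap\{0\le\theta\le1\}$ and $\eta$ is constant on it. The next lemma is a version of the usual growth lemma for hyperbolic maps with singularities [15].

**Lemma 2.** *Let $I$ be a horizontal segment of length $\ell\le\delta$, and let $0<\rho\le\ell/(4(m_0+1))$. There is $n$, with $m_0\le n\le m_0(1+\log_2(\delta/\ell))$, such that $S^n$ maps a subsegment of $I$ affinely onto a horizontal segment of length $\delta$, with margin $\rho$ at times $0,\dots,n$.*

*Proof.* By Lemma 1, for each $k\le m_0$ the points of $I$ that lack margin $\rho$ at time $k$ lie in an interval of length at most $2\rho$. Remove these $m_0+1$ intervals. One of the remaining intervals has length at least $\ell/(2(m_0+2))$. Its images never meet the discontinuity, so its itinerary is constant, and its $m_0$-th image is longer than $4\ell$. Take a part of this image of length $\min(2\ell,\delta)$ and repeat. ∎

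### A Cantor set of pasts

The sawtooth map need not be transitive. We therefore work with finitely many horseshoes, called *hubs*, whose unstable segments reach the discontinuity.

**Lemma 3.** *There are constants $\rho_1\in(0,\delta]$ and $M$ such that, for every $\Omega$, there is a set of at most $M$ hubs. Each hub is a triple of nonempty words $U_0,U_1,Y$ of length at most $M$, and the following hold.*

*(a) For a binary sequence $b=(b_0,b_1,\dots)$, the past $\cdots U_{b_1}U_{b_0}Y$ gives the $\eta$-coordinate*
$$\eta(b)=\eta_*+\zeta\sum_{i\ge0}b_ir^i,\qquad \frac1M\le r\le\min\left(\frac18,\lambda_1\right),\quad \frac1M\le\zeta\le1 .$$
*Every point with $\eta=\eta(b)$ and $|\theta|\le3\rho_1$ lies in $Q$, and its backward orbit along this past has margin $3\rho_1$ at all negative times.*

*(b) Every horizontal segment of length $\delta$ contains a point whose forward orbit has margin $3\rho_1$ and itinerary $XU_0U_0\cdots$, where $|X|\le M$ and $U_0$ belongs to some hub.*

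*Proof.* Put $\rho_1=\delta\min\left(\frac1{96(m_0+1)},\frac{\lambda_2-1}{64}\right)$.

*Vertices.* Among the horizontal segments of length $\delta/2$ and margin $4\rho_1$, choose a finite family whose midpoints are $(1-\lambda_1)\rho_1$-dense among all such midpoints. Call its members vertices. Their number is bounded independently of $\Omega$.

Every horizontal segment of length $\delta$ and margin $4\rho_1$ *covers* some vertex. By this we mean that its $\xi$-range contains that of the vertex, and the two values of $\eta$ differ by at most $(1-\lambda_1)\rho_1$. The *box* of a vertex is obtained by thickening it by $\pm\rho_1$ in $\eta$.

*Edges.* Apply Lemma 2, with margin $4\rho_1$, to each outer third of a vertex $I$. This gives a word $X$ of bounded length and a vertex $\tilde I$ covered by the image. Draw an edge $I\to\tilde I$ labelled $X$.

The inverse of $S_X$ sends the $\xi$-range of $\tilde I$ into that of the chosen third. The map $S_X$ sends the $\eta$-range of the first box into that of the second, because $\lambda_1\rho_1+(1-\lambda_1)\rho_1=\rho_1$. This gives the following path property.

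(P) Along any path in the graph, an orbit whose initial $\eta$ lies in the range of the first box, and whose final $\xi$ lies in the range of the last box, has margin $3\rho_1$ throughout.

For a path infinite in the past or in the future, the corresponding coordinate in (5) lies in the required range automatically, by contraction.

*Loops.* Take the vertices of the strongly connected components that no edge leaves. These will carry the hubs. Every vertex has a path of bounded length to one of them. Lemma 2 and (P) now give (b), for any loop of bounded length chosen as $U_0$.

At such a vertex $I$, extend its two outgoing edges to loops $X,X'$ of bounded length. Let $U_0,U_1$ be $XX'$ and $X'X$, in an order chosen below. These words have the same length. They are distinct, since their inverse branches lead into opposite thirds of $I$. They act on $\eta$ as $\eta\mapsto r\eta+c_0$ and $\eta\mapsto r\eta+c_1$, where $r=\lambda_1^{|U_0|}\le\lambda_1^{m_0}<\frac18$.

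We claim that $|c_1-c_0|\ge6\rho_1r$. Take two orbits, following $U_0$ and $U_1$, that start with $\eta=\eta(I)$ and end with the same $\xi$ in the range of $I$. Trace them backwards to the first step, say the $i$-th, at which their symbols differ. Since $\beta_1/\lambda_1+\beta_2/\lambda_2=1$, their $\theta$-coordinates there differ by $\lambda_1^{-i}(c_1-c_0)$ plus a nonzero integer. By (P), the difference is at most $1-6\rho_1$ in absolute value. This proves the claim. Order the words so that $c_1>c_0$.

*Exit.* Iterate $I$. Stop when the image, before reduction modulo 1, contains an interval $|\theta-j|\le4\rho_1$ with $j\in\mathbb Z$, and take this $j$ as the last symbol. At each earlier step, trimming at most $8\rho_1$ from each end restores the margin $4\rho_1$, and the length still grows by a factor of at least $(1+\lambda_2)/2$. The process therefore stops after boundedly many steps. Let $Y$ be the resulting word.

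Property (P) extends to this last passage, with the final box built on the segment $|\theta|\le4\rho_1$, and with the final point exempt from the margin. This proves the margin assertion in (a), with $\zeta=\lambda_1^{|Y|}(c_1-c_0)$. The point lies in $Q$ because a bounded backward orbit with $0\le\theta\le1$ forces $|v-\Omega|\le\kappa/(2(1-\lambda))$. ∎

We next choose the past so that the future also avoids the discontinuity. The selection is in the spirit of Schmidt's games [16]. It replaces Newhouse's thickness argument [5].

**Lemma 4.** *There is a constant $\rho_2\in(0,\rho_1]$ with the following property. For every hub and every $|T|\le\rho_1$, there is $b$ with all odd-indexed digits zero such that the point $\theta=T$, $\eta=\eta(b)$ has margin $\rho_2$ at all positive times.*

*Proof.* Put $s=r^2$. On the line $\theta=T$, an *interval of level $i$* is the convex hull of the points for which the first $i$ even-indexed digits are prescribed and all odd-indexed digits vanish. Its length is at most $2\zeta s^i$. It contains $2^p$ intervals of level $i+p$, at mutual distances at least $\zeta s^{i+p}$.

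Choose $p$ so large that
$$m:=\left\lceil\frac{(p+1)\ln M^2}{\ln\lambda_2}\right\rceil<2^p .$$
Put $\delta'=\min(\delta_m/2,1/M)$ and $\rho_2=\min\left(\rho_1,\ \delta_m,\ DM^{-2p-2}\delta'/2\right)$.

Call an interval of level $i$ *good at time $n$* if all its points have margin $\rho_2$ at times $1,\dots,n$ and
$$s\delta'<\lambda_2^n\zeta s^i\le\delta'.$$
Some interval is good at time 0. A good interval is connected and misses the discontinuity at times $1,\dots,n$, so its points share their first $n$ symbols. Its $n$-th image therefore has diameter at most $\delta_m$.

Let $n'$ be the largest integer with $\lambda_2^{n'}\zeta s^{i+p}\le\delta'$. Since $\lambda_2s<1$, we have $0<n'-n\le m$ and $\lambda_2^{n'}\zeta s^{i+p}>s\delta'$.

Take $z,z'$ in different subintervals of level $i+p$, and let $n<k\le n'$. On our line $\xi-\xi'=-(\eta-\eta')$, so
$$|L_{k-n}(S^nz-S^nz')|=(\lambda_2^k-\lambda_1^k)|\eta-\eta'|\ge D\lambda_2^n\zeta s^{i+p}>2\rho_2 .$$
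By Lemma 1, at each such time $k$ at most one subinterval contains a point without margin $\rho_2$. There are more subintervals than times, so one subinterval is good at time $n'$. The resulting nested intervals meet in the required point. ∎

### Closing the orbit

**Proposition 5.** *There are constants $\rho>0$ and $N_0$ with the following property. For every $\Omega$, every $|T|\le\rho$ and every $N\ge N_0$, there is a periodic word $w$, of period $n\in[N,CN]$, such that*
$$|\theta_0(w)-T|\le C\lambda_2^{-N},\qquad \rho\le\theta_k(w)\le1-\rho\quad\text{for }k\not\equiv0\pmod n .$$

*Proof.* Put $\rho_3=\min\left(\rho_2/(4(m_0+1)),\,1/M\right)$ and $\rho=\rho_3/(16M^2)$. For each hub $H$ we construct two words leading from $H$ to the same hub $\tilde H$. One grazes the discontinuity and the other does not.

*The grazing word.* Take $b$ and the point $z$ from Lemma 4. Consider the horizontal segment of length $\rho_2$ centred at $S^Nz$. Its preimages along the itinerary of $z$ have margin $\rho_2/2$ at times $1,\dots,N$. At time 0 they satisfy $\eta=\eta(b)$ and $|\theta-T|\le\lambda_2^{-N}$.

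By Lemmas 2 and 3(b), this segment contains a point whose forward orbit has margin $\rho_3$. After boundedly many steps, its itinerary repeats the word $\tilde U_0$ of some hub $\tilde H$.

Now replace the digits $b_i$ with $i\ge N$ by zeros. By (5), this changes $\theta_k$ for $k\ge0$ by at most $2r^N\le2\lambda_2^{-N}$. Negative times remain controlled by Lemma 3(a). For large $N$ we obtain a word
$$w_H=\cdots U_0U_0\,X\,\tilde U_0\tilde U_0\cdots,\qquad |X|\le CN,$$
with position 0 inside $X$. It satisfies $|\theta_0-T|\le3\lambda_2^{-N}\le\rho$ and has margin $\rho_3/2$ at all other times.

*The non-grazing word.* Let $i$ be the least odd index with $\zeta r^i\le\rho_3/4$. Then $\zeta r^i\ge r^2\rho_3/4\ge4\rho$, and $i<N$ for large $N$. Change $b_i$ from 0 to 1. This raises $\theta_0$ by $\zeta r^i$ and each later $\theta_k$ by less. Lemma 3(a) still applies at negative times. The new word $w'_H$ has the same tails as $w_H$ and has margin $2\rho$ at *all* times.

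*Concatenation.* The assignment $H\mapsto\tilde H$ has a cycle of length at most $M$. Along this cycle, concatenate the blocks $U_0^NX\tilde U_0^N$. Take the block from $w_H$ for one hub, and from $w'_H$ for all the others. Repeat the result periodically.

Within distance $N$ of any position, the periodic word agrees with one of the words used. Thus every $\theta_k$ changes by at most $C\lambda_2^{-N}\le\rho$. The period lies between $N$ and $CN$. ∎

## 3. The model with smoothing: density of the windows

We now prove Theorem 1. It suffices to consider large $N$. For $|u|\le\sigma$ put
$$h(u)=f(u)-u+\tfrac12 .$$
Then $h(\sigma)=h'(\sigma)=0$, $h(-\sigma)=1$, and $-2\sigma\le h\le2$. Put
$$\gamma=\kappa/D,\qquad T=\min_{|u|\le\sigma}\,[u+\gamma h(u)] .$$
We have $|T|\le C\sigma\le\rho$ if $\sigma_0$ is small. Let $w$ and $n$ be given by Proposition 5 for this $T$.

We look for an $n$-periodic orbit at a nearby parameter $\Omega'$, of the form $t_k=m_k+\theta_k$ with integers $m_k$ satisfying $m_{k+1}-m_k=j_k$. We require $\theta_0=u\in(-\sigma,\sigma)$, and $\theta_k\in[\sigma,1-\sigma]$ for $k\not\equiv0$. Equation (2) becomes
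$$V\theta_k-\theta_{k+1}-\lambda\theta_{k-1}=j_k-\lambda j_{k-1}+\frac\kappa2-(1-\lambda)\Omega'-\kappa h(u)\mathbf 1_{k\equiv0}.$$
Without the last term, its periodic solution is the formal orbit $\theta_k(w;\Omega')$. Hence
$$\theta_k=\theta_k(w;\Omega')-\kappa h(u)G_k,\qquad G_k=\frac1D\left(\frac{\lambda_1^k}{1-\lambda_1^n}+\frac{\lambda_2^k}{\lambda_2^n-1}\right),\quad0\le k\le n. \tag{6}$$
The periodic Green function $G_k$ is positive and sums to $1/\kappa$ over a period. Also $\kappa G_0=\gamma+O(\lambda_2^{-n})$.

The monodromy matrix of such an orbit is a product of $n$ matrices $\begin{pmatrix}W&-\lambda\\1&0\end{pmatrix}$. In one factor $W=V+\kappa h'(u)$, and in the others $W=V$. Its determinant is $\lambda^n$, and its trace is
$$(\lambda_1^n+\lambda_2^n)\,[1+\gamma_nh'(u)],\qquad \gamma_n=\gamma\,\frac{\lambda_2^n-\lambda_1^n}{\lambda_2^n+\lambda_1^n}\ge\frac\kappa V. \tag{7}$$

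Choose $u$ to minimize $u+\gamma_nh(u)$ on $[-\sigma,\sigma]$. At $\sigma$ this function has value $\sigma$ and derivative 1. At $-\sigma$ its value $\gamma_n-\sigma$ exceeds $\sigma$, provided $\sigma_0<\kappa/(2V)$. So the minimum is interior, and the trace (7) vanishes.

The minimum value is less than $\sigma$, which gives $|h(u)|\le C\sigma$. It differs from $T$ by at most $2|\gamma_n-\gamma|$. Therefore
$$u+\kappa G_0h(u)=T+O(\lambda_2^{-n})=\theta_0(w;\Omega)+O(\lambda_2^{-N}).$$

The quantity $\theta_0(w;\Omega')$ is affine in $\Omega'$, with slope $-(1-\lambda)/\kappa$. So there is $\Omega'=\Omega+O(\lambda_2^{-N})$ at which (6) gives exactly $\theta_0=u$. For $k\not\equiv0$, the value $\theta_k$ in (6) is within $C\sigma+C\lambda_2^{-N}$ of $[\rho,1-\rho]$. It thus lies in $[\sigma,1-\sigma]$ when $\sigma_0$ is small and $N$ is large.

We have found a true periodic orbit, with multipliers $\pm i\lambda^{n/2}$. It visits the smoothing interval once in $n$ steps, so its least period is $n$.

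Sinks persist under small changes of $\Omega$. For each $N$, the set of $\Omega$ having a sink of least period at least $N$ is therefore open and dense. The intersection of these sets is residual. ∎

## 4. Width of the Arnold tongues

From now on $f$ is the cubic smoothing. Write $W=V-d$, where
$$d(t)=\frac{3\kappa}{4\sigma}\left(1-\frac{t^2}{\sigma^2}\right)\quad\text{for }|t|\le\sigma,$$
and $d=0$ on the rest of the circle. Let $B\ge4V$ be a large constant, chosen before $\sigma_0$. Divide the circle into three zones:

- the *linear zone*, where $d=0$;
- the *steep zone*, where $d\ge B$;
- the *critical zone*, where $0<d<B$, which consists of two intervals of length at most $4B\sigma^2/(3\kappa)$.

Suppose that $t_k$ is not critical and $|e_{k-1}|\le|e_k|/\lambda_2$. Then (3) gives
$$|e_{k+1}|\ge\lambda_2|e_k|,\qquad\text{and}\qquad|e_{k+1}|\ge\tfrac12d(t_k)|e_k|\ \text{ in the steep zone}. \tag{8}$$
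In particular, every sink visits the critical zone.

**Proof of the upper bound in Theorem 2(a).** On a sink of period at most $P$, take three successive critical times $k_-<0<k_+$, so that $|k_\pm|\le P$. Lift the orbit with $|t_0|\le\sigma$. Its *type* consists of $k_\pm$ and the list of components of the three zones, on the real line, that contain $t_k$ for $k_-\le k\le k_+$. Velocities are bounded, so there are at most $C^P$ types.

Take two orbit pieces of the same type, at parameters $\Omega$ and $\Omega'$. Their difference $e_k$ satisfies
$$e_{k+1}-W_ke_k+\lambda e_{k-1}=\chi:=(1-\lambda)(\Omega-\Omega'),$$
where $W_k$ is a mean value of $W$ on the relevant component. Thus $W_k=V$ at linear times, $W_k\le V-B$ at steep times, and $|W_0|\le B$. At the three critical times, $|e_k|\le CB\sigma^2$.

Let $y_k$ vanish at the critical times and solve $W_ky_k-y_{k+1}-\lambda y_{k-1}=1$ at the others. At those times $|W_k|\ge1+\lambda+\kappa$. By diagonal dominance, $y$ exists and
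$$|y_k|\le1/\kappa,\qquad |e_k+\chi y_k|\le CB\sigma^2 .$$

At steep times the equation gives $|y_k|\le C/B$. A negative minimum of $y$ cannot occur at a linear time, since the left side of the equation would then be negative. Hence $y_k\ge-\frac14$ for all $k$ when $B$ is large.

The equation for $e_k$ at $k=0$ now gives
$$|\chi|\,(1+y_1+\lambda y_{-1})\le CB^2\sigma^2,$$
and the factor in parentheses is at least $\frac12$. Each type therefore occurs only in an $\Omega$-interval of length $C\sigma^2$. ∎

**Proof of the lower bound in Theorem 2(a), and of Theorem 3(b).** We use a trapping region of the kind used for circle maps in [11]. Choose $t_*$ with $W(t_*)=0$, and put
$$\Omega_*=-\frac{\kappa f(t_*)}{1-\lambda},\qquad l=\frac{(1-\lambda)\sigma^2}{3\kappa}.$$
The Lipschitz constant of $W$ is $3\kappa/(2\sigma^2)$. So $|W|\le(1-\lambda)/2$ within distance $l$ of $t_*$.

Let $|\Omega-\Omega_*|\le l/4$ and $\varepsilon\le(1-\lambda)l/4$. By (2), the square $|t_k-t_*|\le l$, $|t_{k-1}-t_*|\le l$ is mapped into itself. By (3), any two iterations contract the maximum norm on this square by the factor $(1+\lambda)/2$.

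For $\varepsilon=0$ the square contains an attracting fixed point. For all the allowed $\varepsilon$ it carries an ergodic stationary measure with $\Lambda\le\frac12\ln\frac{1+\lambda}2$. ∎

## 5. The model with noise: masking of the windows

We first show that orbits cannot concentrate near the critical zone. The argument is a Lasota–Yorke inequality [17] for densities on unstable curves. Bounded variation estimates for noisy circle maps with a sink appear in [12].

Put $\ell_0=2\kappa+V+2$. A *curve* is a graph $t_{k-1}=\varphi(t_k)$ in the lifted annulus, over an interval of length at most $\ell_0$, such that
$$|\varphi'|\le1/\lambda_2,\qquad\operatorname{Var}\varphi'\le9/B .$$
It carries a density $\varrho(t)\ge0$, extended by zero to the whole line. Its *cost* is $\operatorname{Var}\varrho$. We have $\sup\varrho\le\frac12\operatorname{Var}\varrho$, and restriction to a subinterval does not increase the cost.

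The cost of a mixture of curves is the corresponding weighted integral of costs. If a measure is a mixture of cost $Z$, then $t\bmod1$ has density at most $CZ$.

**Lemma 6.** *Let $B$ be sufficiently large.*

*(a) Let $B^2\sigma^2\le\varepsilon\le1$. For every initial point in $\mathcal A$ and every $k\ge C\ln(1/\sigma)$, the law of the $k$-th state is a mixture of curves of cost at most $C$.*

*(b) Let $\varepsilon=0$. Start from area on $\mathcal A$, and discard each orbit when it enters the critical zone. At every time, the remaining measure is a mixture of curves of cost at most $C$.*

*Proof.* Until $B$ is fixed, the constants in this proof do not depend on it.

*One step.* The zones cut a curve into at most $C$ pieces. For a fixed value of the noise, a non-critical piece is mapped by $t_{k+1}=\Psi(t_k)$, where $\Psi'=W-\lambda\varphi'$. The new slope is $1/\Psi'$, and the new density is $\varrho/|\Psi'|$.

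On a linear piece, $|\Psi'|\ge\lambda_2$ and $\operatorname{Var}(1/\Psi')\le9/B$. On a steep piece, $|\Psi'|\ge d/2\ge B/2$ by (8). Since $d$ is unimodal there,
$$\operatorname{Var}(1/\Psi')\le\frac8B+\frac{36}{B^3}\le\frac9B .$$
In both cases the image has length at most $\ell_0$, so it is again a curve. Its cost is at most
$$\left(\sup|\Psi'|^{-1}+\tfrac12\operatorname{Var}(1/\Psi')\right)\operatorname{Var}\varrho .$$
The factor in parentheses is at most $\lambda_2^{-1}+5/B$ for a linear piece, and at most $7/B$ for a steep piece.

The critical pieces have mass at most $CB\sigma^2\operatorname{Var}\varrho$. In case (b) we discard them. In case (a) we treat each of their points separately and average over the noise. A point goes to the uniform distribution on a curve with constant $\varphi$ and length $2\varepsilon$, of cost $1/\varepsilon$ per unit mass. The total contribution is at most
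$$CB\sigma^2\varepsilon^{-1}\operatorname{Var}\varrho\le(C/B)\operatorname{Var}\varrho .$$

Thus one step multiplies the cost by at most $C$, and the steep and critical pieces contribute a factor of at most $C/B$.

*A block of $m=m_0$ steps.* Take a curve so short that its diameter is at most $\delta_m$ and it meets at most one smoothing interval. Fix the noise sequence. We claim that the points that stay in the linear zone at times $0,\dots,m-1$ form at most $2m$ intervals.

At time 0 there are at most two intervals. Consider one of them. A part of it can split at time $k$ only if it contains a point with $t_k\in\mathbb Z$. By Lemma 1 with $\rho=0$, all such points have the same value of $L_k$. By (8), applied with $W\equiv V$, the function $L_k$ is strictly monotone along the curve. So there is at most one such point for each $k$, which proves the claim.

After $m$ steps the cost is therefore multiplied by at most
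$$2m(\lambda_2^{-1}+5/B)^m+C/B .$$
Since $2m\lambda_2^{-m}<\frac14$, we can fix $B$ so that this is at most $\frac12$.

*Cutting into short curves.* Divide an arbitrary curve into intervals of half the permitted length. In each complete interval, cut at a point where $\varrho$ is at most its average over that interval. This adds at most $C$ times the mass to the cost. The costs $Z_k$ at time $k$ thus satisfy
$$Z_{k+m}\le\tfrac12Z_k+C,$$
and at intermediate times they are larger by at most a constant factor.

In case (a), $Z_1=1/\varepsilon\le\sigma^{-2}$. In case (b), area is a mixture of curves with constant $\varphi$, and $Z_0\le C$. Both assertions follow. ∎

**Proof of Theorem 2(b).** By Lemma 6(b), the area discarded at each step is at most $C\sigma^2$. Along every orbit that remains, (8) applies to the vector $(e_0,e_{-1})=(1,0)$. ∎

**Proof of Theorem 3(a).** Take $K\ge B^2$. By stationarity and Lemma 6(a), $\nu$ is a mixture of curves of cost at most $C$. In particular, $t$ has a bounded density.

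*Upper bound.* In eigencoordinates, the Jacobi matrix has norm $\lambda_2$ in the linear zone and at most $C/\sigma$ elsewhere. Since $\nu(d>0)\le C\sigma$, the upper bound follows.

*Frequency of steep visits.* We show that
$$\nu(|t|\le\sigma/2)\ge c\sigma. \tag{9}$$
Normalize each curve in the mixture to mass one. At least half of the total mass lies on curves of cost at most $2C$.

Divide such a curve into intervals of a small fixed length $c_1$. Replacing $\varrho$ by its infimum on each interval loses mass at most $2Cc_1\le\frac12$. Hence $\varrho\ge c$ on one interval of length $c_1$.

Iterate this interval with any noise sequence, trimming its ends as in the exit construction of Lemma 3. Within a bounded number of steps, its image contains a whole smoothing interval. All the preceding steps are linear, so the density is still at least $c$. Summing over these times and using stationarity gives (9).

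*The expanding component.* Start from $\nu$ with the tangent vector $(e_0,e_{-1})=(1,0)$. Put
$$p_k=e_{k+1}-\lambda_1e_k,\qquad q_k=e_k/p_{k-1}.$$
Equation (3) gives
$$p_k=(\lambda_2-d(t_k)q_k)\,p_{k-1},\qquad q_{k+1}=1+\frac{\lambda_1q_k}{\lambda_2-d(t_k)q_k}. \tag{10}$$
Let $\Phi_k=\ln|1-d(t_k)q_k/\lambda_2|$. Since $|p_{n-1}|$ is bounded by a constant times the norm of the $n$-step derivative,
$$\Lambda(\nu)\ge\ln\lambda_2+\liminf_{n\to\infty}\frac1n\sum_{k<n}\mathbb E\,\Phi_k. \tag{11}$$

For $k\ge1$, the number $q_k$ is determined by the past, and $t_k$ is conditionally uniform on an interval of length $2\varepsilon$. The function $d$ is quadratic on the smoothing interval. Hence, for any interval $E$ determined by the past,
$$\mathbb P\big(d(t_k)>0,\ d(t_k)\in E\big)\le C\sigma^{3/2}\varepsilon^{-1}|E|^{1/2}\le C\sigma^{-1/2}|E|^{1/2} \tag{12}$$
conditionally on the past. For $k=0$ the final bound also holds, because $q_0=1$ and $t_0$ has a bounded density.

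If $\Phi_k<-y$ with $y\ge1$, then $d(t_k)$ is positive and lies in an interval of length $Ce^{-y}/\sigma$. By (12),
$$\mathbb P(\Phi_k<-y)\le C\sigma^{-1}e^{-y/2}.$$
In particular, $p_k\ne0$ almost surely. Integrating in $y$, and splitting the integral at $6\ln(1/\sigma)$, we get
$$\mathbb E\,\Phi_k^-\le6\ln(1/\sigma)\,\mathbb P(\Phi_k<0)+C\sigma^2. \tag{13}$$

*Bad times are rare.* The cone $|e_{k-1}|\le|e_k|$ is preserved at non-critical times, and $q_k\ge\frac12$ inside it. Call a time $k$ *bad* if $t_k$ is critical, or if $t_k$ is steep and the tangent vector is outside this cone. At a time that is not bad,
$$\Phi_k=0\ \text{ in the linear zone},\qquad \Phi_k\ge\ln\frac{d(t_k)}{4\lambda_2}\ge0\ \text{ in the steep zone}. \tag{14}$$

At linear times, (10) reads $q_{k+1}=1+(\lambda_1/\lambda_2)q_k$. This is a contraction whose fixed point lies in the interior of the cone. At other times, $|q_{k+1}|>y\ge2$ forces $d(t_k)$ into an interval of length $C/y$. By (12), this has probability at most $C(\sigma y)^{-1/2}$. Summing over the possible last non-linear times before $k$, we obtain
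$$\mathbb P(|q_k|>2\sigma^{-5})\le\sum_{i\ge0}C\sigma^2(\lambda_1/\lambda_2)^{i/2}\le C\sigma^2 .$$

Choose $n_0$ of order $\ln(1/\sigma)$, so large that Lemma 6(a) applies after $n_0$ steps, and that $n_0$ linear steps take any $|q|\le2\sigma^{-5}$ into the cone. If a time $k\ge2n_0$ is bad, then one of the following events occurs.

1. $|q_{k-2n_0}|>2\sigma^{-5}$. This has probability at most $C\sigma^2$.
2. Some time in $[k-n_0,k]$ is critical. This has probability at most $Cn_0\sigma^2$.
3. Some time in $[k-2n_0,k-n_0)$ is non-linear, and so is $k$. By the Markov property at time $k-n_0$ and Lemma 6(a), this has probability at most $Cn_0\sigma\cdot C\sigma$.

So $k$ is bad with probability at most $C\sigma^2\ln(1/\sigma)$.

Finally, $d\ge c/\sigma$ when $|t|\le\sigma/2$. Combining (9), (13) and (14), we obtain for $k\ge2n_0$ and small $\sigma_0$
$$\mathbb E\,\Phi_k\ge\left(c\sigma-C\sigma^2\ln\frac1\sigma\right)\ln\frac c\sigma-C\sigma^2\ln^2\frac1\sigma\ge\frac c2\,\sigma\ln\frac1\sigma .$$
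The lower bound now follows from (11). ∎

## Conclusion

A sufficiently fine smoothing of the sawtooth leaves no interval of detunings free of stable periodic orbits, whatever the shape of the smoothing in the class considered. Robust chaos is thus lost along the whole parameter axis, including the ranges in which computations show no windows.

For the cubic smoothing, the visibility of this loss is governed by $\sigma^2$. Tongues of bounded period have total width of this order, and most orbits expand at least at the Belykh rate for times much shorter than $\sigma^{-2}$. Uniform noise above $K\sigma^2$, far smaller than the smoothing scale itself, makes the largest Lyapunov exponent positive for every detuning. Noise below $\sigma^2/K$ does not. This proves the masking effect suggested in [4] and determines its threshold up to a constant factor.

We have not evaluated $\sigma_0$, so the theorems make no claim about the particular values of $\mu$ plotted in [4]. We also do not prove that, without noise, the total measure of the windows of *all* periods tends to zero with $\sigma$.
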